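\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\epsilon}

\title{Optimal boundary regularity of the K\"ahler-Einstein potential at strictly pseudoconvex points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $\sigma>1$, we give a necessary and sufficient condition on a strictly pseudoconvex boundary of class $\cC^2$ in $\C^n$ for the K\"ahler-Einstein potential $g$ to satisfy $e^{-g}\in\Lambda^\sigma$, the H\"older-Zygmund class. In particular, a boundary of class $\cC^s$ gives $e^{-g}\in\Lambda^{\min(s/2,\,n+2)}$, and this exponent is optimal for every $s\geq2$. We also obtain curvature estimates and boundary expansions. All the hypotheses are local.
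\end{abstract}
\maketitle

\section*{Introduction}

S.-Y. Cheng and S.-T. Yau \cite{CY} constructed the complete K\"ahler-Einstein metric of a bounded strictly pseudoconvex domain $\Omega\subset\C^n$, $n\geq2$, from a strictly plurisubharmonic solution of
\begin{equation}\label{MA}
\det(g_{i\bar j})=e^{(n+1)g}
\end{equation}
which tends to $+\infty$ at the boundary. The function $v=e^{-g}$ vanishes on $\partial\Omega$ and solves the equation of C. Fefferman \cite{Fef},
\begin{equation}\label{J}
J(v):=(-1)^n\det\begin{pmatrix}v&v_{\bar j}\\ v_i&v_{i\bar j}\end{pmatrix}=1.
\end{equation}
Cheng and Yau obtained $v\in\cC^{n+1+\delta}(\overline\Omega)$ for $\delta<\frac12$ when $\partial\Omega$ has $\max(2n+9,3n+6)$ derivatives. For a $\cC^\infty$ boundary, J. Lee and R. Melrose \cite{LM} found a complete expansion with logarithmic terms, which allows every $\delta<1$. Building on work of J. Bland \cite{Bla}, S. Gontard \cite[Theorem 1]{Gon} localized the theorem of Cheng and Yau, with the same exponents, on any domain carrying a complete solution. Q. Han and X. Jiang \cite[Theorem 1.1]{HJ} obtained the Lee-Melrose expansion near a $\cC^\infty$ portion of the boundary of a bounded strictly pseudoconvex domain of class $\cC^7$.

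We determine the exact relation between the regularity of $\partial\Omega$ and that of $v$. We assume neither completeness of the metric nor any global property of $\Omega$, only the following.

\medskip
\noindent\textbf{(H)} \emph{$\Omega\subset\C^n$ is a domain, $n\geq2$, and $U$ is a neighborhood of $q\in\partial\Omega$ in which $\partial\Omega$ is strictly pseudoconvex and of class $\cC^2$. The function $g\in\cC^\infty(\Omega\cap U)$ is strictly plurisubharmonic, solves \eqref{MA}, and tends to $+\infty$ at every point of $\partial\Omega\cap U$.}
\medskip

For $(z,w)\in\C^{n-1}\times\C$ and $\lambda>0$, put
\[
t=2\operatorname{Im}w,\qquad\rho=2\operatorname{Re}w-|z|^2,\qquad B_\lambda=\{(z,t):|z|<\lambda,\ |t|<\lambda^2\}.
\]
We give weight $1$ to $z,\bar z$ and weight $2$ to $t,\rho$. Each $p\in\partial\Omega$ near $q$ is the origin of adapted holomorphic coordinates (see Section 1) in which $\Omega=\{\rho>\phi_p(z,t)\}$ with $\phi_p=o(|z|^2+|t|)$. For $s>2$, consider the following nonisotropic smoothness condition, in the spirit of \cite{FS}.

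\medskip
\noindent$(\Gamma_s)$ \emph{There is $C$ such that, for all $p\in\partial\Omega$ near $q$ and all $0<\lambda\leq1/C$, some real polynomial $\psi_{p,\lambda}(z,t)$ of weight at most $s$ satisfies $|\phi_p-\psi_{p,\lambda}|\leq C\lambda^s$ on $B_\lambda$.}
\medskip

The first logarithmic term of the formal solution of \eqref{J} on $\{r:=\rho-\psi>0\}$ is $\cO_\psi(z,t)\,r^{n+2}\log r$. The \emph{obstruction} $\cO_\psi$ is computed from finitely many derivatives of $\psi$ (see Section 2). The second condition is:

\medskip
\noindent$(O_s)$ \emph{With a possibly larger $C$, these polynomials satisfy $|\cO_{\psi_{p,\lambda}}|\leq C\lambda^{s-2n-4}$ on $B_\lambda$.}
\medskip

We denote by $\Lambda^\sigma$ the H\"older-Zygmund class, which equals $\cC^\sigma$ when $\sigma$ is not an integer. Regularity \emph{near $q$} means regularity on $\overline\Omega\cap U'$ for some neighborhood $U'$ of $q$.

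\begin{thm}\label{Main}
Assume \emph{(H)}. Then $e^{-g}\in\cC^1$ near $q$. Moreover:
\begin{enumerate}
\item If $2<s<2n+4$, then $e^{-g}\in\Lambda^{s/2}$ near $q$ if and only if $(\Gamma_s)$ holds.
\item If $s\geq2n+4$, then $e^{-g}\in\Lambda^{s/2}$ near $q$ if and only if $(\Gamma_s)$ and $(O_s)$ hold.
\end{enumerate}
\end{thm}

For the usual classes of boundaries this gives:

\begin{cor}\label{Sharp}
Assume \emph{(H)}, and let $\partial\Omega$ be of class $\cC^s$ near $q$, where $s\geq2$ is real. Then
\[
e^{-g}\in\Lambda^{\min(s/2,\;n+2)}\quad\text{near }q.
\]
For every $s\geq2$ there is a bounded strictly pseudoconvex domain of class $\cC^s$ for which this exponent cannot be increased.
\end{cor}

Thus the conclusion of \cite[Theorem 1]{Gon} holds with $2n+3$ derivatives, including the endpoint $\delta=\frac12$, and fails in general with fewer. With $2n+4$ derivatives it holds for all $\delta<1$. To our knowledge, Corollary \ref{Sharp} is new even for bounded strictly pseudoconvex domains. The loss of half of the derivatives is analogous to the one in the Dirichlet problem studied by E. Bedford and B. A. Taylor \cite{BT}.

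We turn to the holomorphic bisectional curvature $Bis_g$. Let $d$ be the Euclidean distance to $\partial\Omega$. The deviation from the curvature of the ball is measured by the function
\[
\Theta=\sup_{X,Y\neq0}\left|Bis_g(X,Y)+1+\frac{|\langle X,Y\rangle_g|^2}{|X|_g^2|Y|_g^2}\right|.
\]

\begin{thm}\label{Curv}
Assume \emph{(H)}. Then $\Theta$ tends to $0$ at $q$. If $\partial\Omega$ is of class $\cC^s$ near $q$ with $s>2$, then near $q$
\[
\Theta\leq Cd^{\min(s/2-1,\,1)}\quad\text{if }n\geq3,\qquad\Theta\leq Cd^{\min(s/2-1,\,2)}\quad\text{if }n=2.
\]
\end{thm}

The curvature limit is proved in \cite{Gon} for complete metrics, either with $\max(2n+9,3n+6)$ derivatives or when the squeezing function tends to one. The latter result already covers $\cC^2$ points under global assumptions on $\Omega$. Theorem \ref{Curv} removes these assumptions and gives rates in finite regularity.

Finally, the expansions of \cite{LM,HJ} hold under (H), and have a version for finitely smooth boundaries.

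\begin{thm}\label{Exp}
Assume \emph{(H)}. Let $s>2$ be a noninteger, and let $(x,y)\in\mathbb R^{2n-1}\times\mathbb R$ be coordinates of class $\cC^s$ near $q$ in which $\Omega=\{y>0\}$. Then, near $q$,
\[
e^{-g}=\sum_{1\leq k<s/2}\ \sum_{0\leq j\leq\frac{k-1}{n+1}}a_{kj}(x)\,y^k(\log y)^j+O(y^{s/2}),
\]
where $a_{kj}\in\cC^{\sigma-k}$ whenever $k<\sigma<s/2$. If the coordinates are $\cC^\infty$, then so are the $a_{kj}$, and the expansion holds to all orders and can be differentiated term by term.
\end{thm}

The proofs in \cite{CY,Gon} apply Fefferman's iteration to a defining function of $\Omega$, which costs two derivatives at each step. We instead approximate $v$ separately at each boundary point and each scale, by polynomials and logarithms. This follows the method of S. Campanato \cite{Cam} and L. Caffarelli \cite{Caf}. The interior estimates come from a theorem of O. Savin \cite{Sav}.

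Section 1 contains the notation and the comparison and interior estimates. Section 2 treats the approximate solutions and the linearized equation. Section 3 contains the iteration and the proofs of Theorem \ref{Main}, Corollary \ref{Sharp} and Theorem \ref{Curv}. Theorem \ref{Exp} is proved in Section 4.

\section{Preliminaries and notations}

From now on we assume (H) and extend $v=e^{-g}$ by $0$ on $\partial\Omega\cap U$. The point $p$ ranges over a small compact neighborhood of $q$ in $\partial\Omega$. \emph{All constants and limits are uniform in $p$.}

\subsection{Fefferman's operator}
A real $\cC^2$ function $b$ is \emph{admissible} if its Hermitian matrix in \eqref{J} has one positive and $n$ negative eigenvalues. Where $b>0$, taking a Schur complement shows that
\begin{equation}\label{Schur}
J(b)=b^{n+1}\det\big((-\log b)_{i\bar j}\big),
\end{equation}
and that $b$ is admissible exactly when $-\log b$ is strictly plurisubharmonic. A \emph{solution} is a smooth positive admissible function $u$ with $J(u)=1$. If $\Phi$ is biholomorphic, then $|\det\Phi'|^{-2/(n+1)}u\circ\Phi$ is again a solution.

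The function $\rho$ is admissible and $J(\rho)=1$. Inverting its matrix shows that the linearization of $J$ at $\rho$ is $-L$, where
\begin{equation}\label{Lzw}
Lh=\sum_{\alpha=1}^{n-1}\big(h_{\alpha\bar\alpha}+z_\alpha h_{\alpha\bar w}+\bar z_\alpha h_{w\bar\alpha}\big)+(w+\bar w)h_{w\bar w}-h_w-h_{\bar w}.
\end{equation}
In the real coordinates $(z,t,\rho)$, with $Z_\alpha=\partial_{z_\alpha}-i\bar z_\alpha\partial_t$, this reads
\begin{equation}\label{L}
L=\rho\partial_\rho^2-(n+1)\partial_\rho+\rho\partial_t^2+\Delta_b,\qquad\Delta_b=\tfrac12\sum_\alpha(Z_\alpha\bar Z_\alpha+\bar Z_\alpha Z_\alpha).
\end{equation}
This operator lowers weights by $2$ and is elliptic on $\{\rho>0\}$.

\subsection{Adapted coordinates and dilations}
There is an automorphism $\Phi_p(z,w)=p+A_p(z,w+R_p(z))$ of $\C^n$, with $A_p$ linear, $|\det A_p|=1$ and $R_p$ a holomorphic quadratic form, which maps the positive real $w$-axis to the inner normal at $p$ and for which, near $0$,
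\[
\Phi_p^{-1}(\Omega)=\{\rho>\phi_p(z,t)\},\qquad\phi_p=o(|z|^2+|t|).
\]
Indeed, $A_p$ normalizes the tangent plane and the Levi form, $R_p$ removes the pluriharmonic quadratic terms in $z$, and a dilation $T_\lambda(z,w)=(\lambda z,\lambda^2w)$ adjusts the determinant. These are the \emph{adapted coordinates}. They are unique up to a unitary change of $z$. The data $A_p,A_p^{-1},R_p$ are bounded, and $v_p:=v\circ\Phi_p$ is a solution.

The $\phi_p$ have bounded and equicontinuous second derivatives on a fixed neighborhood of $0$. Hence for each $\eta>0$ there are $\mu,M_0>0$ such that
\begin{equation}\label{C2}
|\phi_p|\leq\eta|z|^2+M_0t^2\quad\text{on }\overline{B_\mu}.
\end{equation}
Every point of $\Omega$ near $q$ is of the form $\Phi_p(0,w)$, where $p$ is a nearest boundary point and $w>0$ is comparable to $d$.

The dilation $T_\lambda$ multiplies $t$ and $\rho$ by $\lambda^2$. We put
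\[
S_\lambda f=\lambda^{-2}f\circ T_\lambda,\qquad Q_\lambda=\{(z,t)\in B_\lambda,\ |\rho|<\lambda^2\},\qquad Q_\lambda^+=Q_\lambda\cap\{\rho>0\}.
\]
Then $J(S_\lambda f)=J(f)\circ T_\lambda$. For small $\lambda$, the function $S_\lambda v_p$ is a solution on $D_{p,\lambda}:=Q_1\cap\{\rho>S_\lambda\phi_p\}$.

\subsection{Comparison and interior estimates}

\begin{lem}\label{Comp}
Let $D$ be a bounded open set, let $u\in\cC(\overline D)$ be a solution in $D$, and let $b$ be $\cC^2$ near $\overline D$.
\begin{enumerate}
\item If $J(b)\leq1$ in $D$ and $b\leq u$ on $\partial D$, then $b\leq u$ in $D$.
\item If $b$ is nonnegative and admissible on $\overline D$, $J(b)\geq1$ in $D$, and $b\geq u$ on $\partial D$, then $b\geq u$ in $D$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{Comp}]
Suppose that (1) fails. There is $m>1$ such that, for all small $\eta>0$, the function $(b-\eta)/u$ attains a maximum at least $m$ on the compact subset $\{b-\eta\geq u\}$ of $D$. At a maximum point, $0<((-\log u)_{i\bar j})\leq((-\log(b-\eta))_{i\bar j})$. By \eqref{Schur}, $m^{n+1}\leq J(b-\eta)\leq1+O(\eta)$, a contradiction.

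If (2) fails, then $u/(b+\eta)$ likewise has an interior maximum at least $m>1$. Since $b+\eta$ is admissible for small $\eta$, the same argument gives $m^{n+1}J(b+\eta)\leq1$ at that point. This contradicts $J(b+\eta)\geq1-O(\eta)$.
\end{proof}

We use the following case of \cite[Theorem 1.1]{Sav}. Let $G(M,f,x)$ be continuous and nondecreasing in the symmetric matrix $M$, for $x$ in a closed ball. Assume that $G(0,0,x)=0$, and that $G$ is smooth and uniformly elliptic for $(M,f)$ near $(0,0)$. Then for every $\eta>0$, solutions of $G(D^2f,f,x)=0$ with sufficiently small supremum norm have $\cC^{2+1/2}$ norm at most $\eta$ on the half ball.

\begin{lem}\label{Int}
Let $K,K'\subset Q_1^+$ be compact, with $K$ in the interior of $K'$, and let $m\geq2$. If $u$ is a solution near $K'$, $V$ is smooth near $K'$, and $\|u-\rho\|_{\cC^0(K')}+\|V-\rho\|_{\cC^{m+2}(K')}$ is small enough, then
\[
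\|u-V\|_{\cC^m(K)}\leq C\big(\|u-V\|_{\cC^0(K')}+\|J(V)-1\|_{\cC^m(K')}\big).
\]
The constants depend only on $n,m,K,K'$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Int}]
The function $f=\log(\rho/u)$ solves
\[
{\det}_+\big((-\log\rho)_{i\bar j}+f_{i\bar j}\big)-\rho^{-n-1}e^{(n+1)f}=0,
\]
where ${\det}_+$ is the product of the positive parts of the eigenvalues. By Savin's theorem, $u-\rho$ is small in $\cC^{2+1/2}$ near $K$. Schauder estimates then bound all its derivatives near $K$. Now
\[
\Big(\int_0^1DJ_{V+\tau(u-V)}\,d\tau\Big)(u-V)=1-J(V).
\]
The coefficients of this linear equation are bounded in $\cC^m$ and uniformly close to those of $-L$. The Schauder estimate for it is the assertion.
\end{proof}

\subsection{H\"older-Zygmund classes}
Let $\sigma>0$ and $m=\lfloor\sigma\rfloor+1$. A bounded continuous function $f$ belongs to $\Lambda^\sigma$ near $q$ if its $m$-th differences satisfy $|\Delta_h^mf(x)|\leq C|h|^\sigma$ for all segments $[x,x+mh]\subset\Omega$ near $q$. On Lipschitz domains this agrees with the other usual definitions \cite{Tri}. By Whitney's inequality \cite{Whi}, on any such segment $I$ the function $f$ is within $C|I|^\sigma$ of a polynomial of degree at most $\sigma$.

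We also need a form of the Hardy-Littlewood lemma.

\begin{lem}\label{HL}
If $f$ is bounded and smooth in $\Omega$ near $q$, and $|D^kf|\leq C_kd^{\sigma-k}$ there for all integers $k>\sigma$, then $f\in\Lambda^\sigma$ near $q$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{HL}]
Let $e$ be the inner normal at $q$, so that $d(x+\tau e)\geq c\tau$ for $x\in\Omega$ near $q$ and small $\tau>0$. Put $f_\tau(x)=\sum_{k<m}\frac{(-\tau)^k}{k!}\partial_e^kf(x+\tau e)$. Taylor's formula with integral remainder gives $|f-f_\tau|\leq C\tau^\sigma$, and the hypothesis gives $|D^mf_\tau|\leq C\tau^{\sigma-m}$. Take $\tau=|h|$.
\end{proof}

\section{Construction of approximate solutions}

In Sections 2 and 3 we fix $s>2$ and put $s'=\lfloor s\rfloor+1$.

\subsection{Formal computations}
The structure of formal solutions is due to Fefferman \cite{Fef} and C. R. Graham \cite{Gra2}. We derive the quantitative form that we need.

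Let $\psi(z,t)$ be smooth, put $r=\rho-\psi$, and let $V$ be a function of $(z,t,r)$. Let $\mathcal R$ denote the polynomial expressions in $z,\bar z,r$ and in the $(z,t)$-derivatives, of order $\geq0$, of $\psi$, $V/r$, $V_r$ and $rV_{rr}$. With $J_0(z,t)=J(r)|_{r=0}$, we claim that
\begin{equation}\label{Star}
J(V)=J_0\big(V_r^{n+1}-VV_r^{n-1}V_{rr}\big)+r\Pi
\end{equation}
for a universal $\Pi\in\mathcal R$. Indeed, $J(V)$ is the density of
\[
n\,i\partial V\wedge\bar\partial V\wedge(-i\partial\bar\partial V)^{n-1}+V(-i\partial\bar\partial V)^n
\]
with respect to $(i\partial\bar\partial(|z|^2+|w|^2))^n$. There are forms $\gamma_1,\gamma_2,\gamma_3$ with coefficients in $\mathcal R$ such that
\[
\partial V=V_r\partial r+r\gamma_1,\qquad
\partial\bar\partial V=V_{rr}\partial r\wedge\bar\partial r+V_r\partial\bar\partial r+\partial r\wedge\bar\gamma_2+\gamma_2\wedge\bar\partial r+r\gamma_3.
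\]
A nonzero exterior product contains each of $\partial r$ and $\bar\partial r$ at most once. So, modulo $r\mathcal R$, the two summands give $J_0V_r^{n+1}$ and $-J_0VV_r^{n-1}V_{rr}$. This proves \eqref{Star}.

Suppose now that $V$ is the sum of $\sum_{k=1}^{n+2}c_kr^k+b\,r^{n+2}\log|r|$ and of finitely many terms in $r^k(\log|r|)^j$ with $k\geq n+3$, all coefficients being smooth functions of $(z,t)$. In \eqref{Star} the two terms in $r^{n+1}\log|r|$ cancel. We obtain $J(V)=\sum_{k=0}^{n+1}e_kr^k+o(r^{n+1})$, where
\begin{equation}\label{Rec}
\begin{aligned}
e_0&=J_0c_1^{n+1},\\
e_{k-1}&=k(n+2-k)J_0c_1^nc_k+\Pi_k\qquad(2\leq k\leq n+1),\\
e_{n+1}&=-(n+2)J_0c_1^nb+\Pi_{n+2}.
\end{aligned}
\end{equation}
Here $\Pi_k$ is a universal polynomial in $z,\bar z$ and the jets of $\psi,c_1,\dots,c_{k-1}$.

Where $\{r>0\}$ is strictly pseudoconvex we have $J_0>0$. The equations $e_0=1$, $e_1=\dots=e_{n+1}=0$ then determine $c_1>0,c_2,\dots,c_{n+1}$ and $b$. This value of $b$ is, by definition, $\cO_\psi$. Uniqueness gives
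\begin{equation}\label{Oscale}
\cO_{S_\lambda\psi}=\lambda^{2n+2}\,\cO_\psi\circ T_\lambda.
\end{equation}

\subsection{Two spaces of approximate solutions}
Let $\cA$ be the algebra of finite sums
\[
F=\sum_{j\geq0}\ \sum_{k\geq(n+1)j}F_{kj}(z,t)\,r^k(\log|r|)^j
\]
with real polynomial coefficients $F_{kj}$. We give weight $2$ to $r$ and weight $0$ to $\log|r|$. We write $F_{[\kappa]}$ for the part of weight $\kappa$, $F_{\log}$ for the sum of the terms with $j\geq1$, and $\|F\|$ for the sum of the absolute values of all numerical coefficients. The elements of $r\cA$ are of class $\cC^{n+1}$ across $r=0$.

The operators $L$ and $S_\lambda$ act on functions of $(z,t,r)$, with $r$ in place of $\rho$. For bounded $\kappa$ there are $C,N$ such that
\begin{equation}\label{Scale}
\|S_\lambda F_{[\kappa]}\|\leq C\lambda^{\kappa-2}(1+|\log\lambda|)^N\|F_{[\kappa]}\|\qquad\text{for all }\lambda>0.
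\end{equation}

Let $\cP$ be the space of real polynomials in $(z,t)$ of weight at most $s$. We consider pairs $(\psi,F)$ with $F\in\cF$ in two settings, one for each implication of Theorem \ref{Main}:
\begin{itemize}
\item[(A)] $\psi\in\cP$, and $\cF$ is the space of elements of $r\cA$ of weight at most $s$;
\item[(B)] $\psi=0$, and $\cF$ is the space of all real polynomials in $(z,t,r)$ of weight at most $s$.
\end{itemize}
In both settings we put
\[
V_{\psi,F}=r+F(z,t,r),\qquad r=\rho-\psi,\qquad E(\psi,F)=J(V_{\psi,F})-1,
\]
and we regard $E(\psi,F)$ as a function of $(z,t,r)$. Note that
\begin{equation}\label{Escale}
S_\lambda V_{\psi,F}=V_{S_\lambda\psi,S_\lambda F},\qquad E(S_\lambda\psi,S_\lambda F)=E(\psi,F)\circ T_\lambda.
\end{equation}

\begin{prop}\label{Alg}
In both settings, $E$ is a polynomial map into a finite dimensional subspace of $\cA$. It vanishes at $(0,0)$, where its differential is $(\psi,F)\mapsto L(\psi-F)$. The part of $E(\psi,F)$ of weight at most $s-2$ always belongs to $L\cF$.
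\end{prop}

\begin{proof}[Proof of Proposition \ref{Alg}]
The first assertion is clear in setting (B). In setting (A) it follows from \eqref{Star}, because $V/r$, $V_r$ and $rV_{rr}$ belong to $\cA$. The second assertion follows from $J(\rho)=1$ and $DJ_\rho=-L$.

For the last assertion in setting (A), recall that $E$ has no term in $r^{n+1}\log|r|$. Put $L_0=r\partial_r^2-(n+1)\partial_r$ and $\ell=\log|r|$. Then
\begin{equation}\label{L0}
L_0(r^k\ell^j)=r^{k-1}\big(k(k-n-2)\ell^j+j(2k-n-2)\ell^{j-1}+j(j-1)\ell^{j-2}\big).
\end{equation}
Consider a monomial $a(z,t)r^{k-1}\ell^j$ of $\cA$ with $(k,j)\neq(n+2,1)$. It is equal to $L_0G$, where $G\in r\cA$ is $ar^k$ times a polynomial in $\ell$. This follows by induction on $j$ if $k\neq n+2$, and from $L_0(r^{n+2}\ell)=(n+2)r^{n+1}$ otherwise. The error $(L-L_0)G$ has the same weight as the monomial, involves only higher powers of $r$, and has no term in $r^{n+1}\ell$. Descending induction on $k$ shows that the monomial is the image by $L$ of an element of $r\cA$ whose weight is larger by $2$.

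In setting (B) we use \eqref{Lzw}. The operator $L$ is the sum of the Laplacian in $z$, which is onto on polynomials, and of terms which lower the degree in $(w,\bar w)$. Induction on this degree gives the result.
\end{proof}

The obstruction controls all the logarithmic terms:

\begin{prop}\label{Logs}
In setting \emph{(A)}, let $\|\psi\|+\|F\|$ be small enough, and put $b=F_{n+2,1}$ and $E=E(\psi,F)$. Then
\[
\sup_{B_1}|\cO_\psi-b|\leq C\|E\|,\qquad\|F_{\log}\|\leq C\big(\|b\|+\|E\|\big).
\]
Moreover, $\psi\mapsto\cO_\psi$ is Lipschitz from a neighborhood of $0$ in $\cP$ to $\cC(\overline{B_1})$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Logs}]
Equations \eqref{Rec} express $b$ as a smooth function of $z$ and of finite jets of $\psi,e_0,\dots,e_{n+1}$. Its value for $(e_k)=(1,0,\dots,0)$ is $\cO_\psi$. This gives the first inequality and the last assertion.

Since $E(\psi,F-F_{\log})$ is a polynomial, Proposition \ref{Alg} gives
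\[
\|(LF_{\log})_{\log}\|\leq\|E\|+C(\|\psi\|+\|F\|)\|F_{\log}\|.
\]
It therefore suffices to show that the linear map $G\mapsto(G_{n+2,1},(LG)_{\log})$ is injective on $\{G\in\cF:G=G_{\log}\}$. Let $G\neq0$ and $G_{n+2,1}=0$. Take the least $k$ such that some $G_{kj}$ is nonzero, and then the largest such $j$. We have $k>n+2$. By \eqref{L0}, the coefficient of $r^{k-1}\ell^j$ in $LG$ is $k(k-n-2)G_{kj}\neq0$.
\end{proof}

\subsection{The linearized equation}
The next proof uses the classical device of adding variables to absorb a singular first order term. Boundary regularity for linear operators of this type was studied by Graham \cite{Gra1}.

\begin{prop}\label{Lin}
Let $h\in\cC^\infty(Q_{1/2}^+)$ satisfy $Lh=0$ and $|h|\leq M\rho$. There is a polynomial $h_0(z,t,\rho)$ of weight at most $s$, divisible by $\rho^{n+2}$, such that $Lh_0=0$, $\|h_0\|\leq CM$, and
\[
|h-h_0|\leq CM\theta^{s'}\quad\text{on }Q_\theta^+,\qquad0<\theta\leq\tfrac14.
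\]
The constant $C$ depends only on $n$ and $s$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Lin}]
By \eqref{L}, the function $f=h/\rho^{n+2}$ satisfies
\[
\rho f_{\rho\rho}+(n+3)f_\rho+\rho f_{tt}+\Delta_bf=0.
\]
Put $\tilde f(z,t,\zeta)=f(z,t,|\zeta|^2)$ for $\zeta\in\C^{n+3}$ with $0<|\zeta|<\frac12$. Then $\tilde L\tilde f=0$, where
\[
\tilde L=\sum_a\partial_{\zeta_a}\partial_{\bar\zeta_a}+|\zeta|^2\partial_t^2+\Delta_b.
\]
Since $|\tilde f|\leq M|\zeta|^{-2n-2}$, the integral of $|\tilde f|$ over $\{|\zeta|<\eta\}$ is $O(M\eta^4)$. Cutting off a test function at $|\zeta|\sim\eta$ therefore produces an error $O(M\eta^2)$. Hence $\tilde L\tilde f=0$ holds across $\zeta=0$ in the sense of distributions.

The operator $\tilde L$ is a sum of squares of real vector fields which, together with their brackets, span the tangent space. By H\"ormander's theorem \cite{Hor}, its distributional solutions are smooth. By the closed graph theorem, every derivative of $\tilde f$ is bounded on compact sets by $C\|\tilde f\|_{L^1}\leq CM$.

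Give $\zeta$ weight $1$. Let $f_0$ be the part of weight at most $s-2n-4$ of the Taylor series of $\tilde f$ at $0$, so that $f_0=0$ if $s<2n+4$. By rotation invariance, $f_0$ is a polynomial in $(z,t,|\zeta|^2)$. By homogeneity, $\tilde Lf_0=0$. Taylor's theorem shows that $h_0=\rho^{n+2}f_0$ has the required properties.
\end{proof}

\section{Local boundary regularity}

\subsection{$\cC^0$ estimate and consequences}

\begin{prop}\label{Flat}
As $\lambda\to0$, we have $\sup_{B_1}|S_\lambda\phi_p|\to0$ and $\sup_{D_{p,\lambda}}|S_\lambda v_p-\rho|\to0$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Flat}]
The first limit follows from \eqref{C2}. Fix $0<\eta<\frac14$ and take $\mu,M_0$ as in \eqref{C2}, with $\mu$ so small that $|\phi_p|\leq\mu^2/2$ on $B_\mu$ and $\Phi_p(\overline{Q_\mu})$ stays in a compact subset of $U$. Let $D=Q_\mu\cap\{\rho>\phi_p\}$. For $M>4M_0$, put
\[
b^\pm=(1\mp\eta)^{-\frac{n-1}{n+1}}\big(\rho\pm\eta|z|^2\pm M|w|^2\big).
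\]
A direct computation gives $J(b^\pm)=1$ on $\C^n$. The signatures of the corresponding matrices are thus constant, and evaluation at $0$ shows that $b^\pm$ are admissible.

By \eqref{C2}, $b^+\geq(M-4M_0)|w|^2$ on $\overline D$. On $\overline D\cap\partial Q_\mu$ we have $|w|\geq\mu^2/4$, and $v_p$ is bounded. On the rest of $\partial D$, $v_p$ vanishes. Hence $b^+\geq v_p$ on $\partial D$ if $M$ is large.

Where $b^->0$ we have $|w|<2/M$, $|z|^2<4/M$ and $\rho>\eta|z|^2+M|w|^2$. For large $M$ this set lies in $D$, so $b^-\leq0\leq v_p$ on $\partial D$.

Lemma \ref{Comp} gives $b^-\leq v_p\leq b^+$ in $D$. Therefore $|S_\lambda v_p-\rho|\leq C(\eta+M\lambda^2)$ on $D_{p,\lambda}$ for $\lambda\leq\mu$. Let $\lambda\to0$ and then $\eta\to0$.
\end{proof}

\begin{prop}\label{C1}
Near $q$, we have $v\in\cC^1$, $|D^mv|\leq C_md^{1-m}$ for all $m\geq1$, and $\Theta\to0$ as $d\to0$.
\end{prop}

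\begin{proof}[Proof of Proposition \ref{C1}]
By Proposition \ref{Flat} and Lemma \ref{Int} with $V=\rho$, the functions $S_\lambda v_p$ converge smoothly to $\rho$ near the point $(z,w)=(0,\frac14)$. Undoing the dilation gives the derivative bounds.

It also shows that $dv_p(0,\lambda^2/4)\to dw+d\bar w$. The differential of $\Phi_p$ is constant along the $w$-axis. So, if $\nu_p$ is the inner unit normal, $dv(p+\tau\nu_p)$ converges uniformly in $p$ as $\tau\to0$. The limit is then continuous in $p$, and $v\in\cC^1$.

Finally, $\Theta$ is a biholomorphic invariant of the metric. It depends in a locally Lipschitz way on the $4$-jet of the solution, and it vanishes for $\rho$, which gives the metric of the ball. Hence $\Theta\to0$.
\end{proof}

\subsection{Approximation at all scales}
The main step improves an approximation when passing from $Q_1$ to a smaller box.

\begin{prop}\label{Step}
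There are $\theta,\delta,\beta\in(0,\frac14]$ and $C>0$, depending only on $n$ and $s$, with the following property. Let $\phi\in\cC(\overline{B_1})$ and $D=Q_1\cap\{\rho>\phi\}$. Let $u\in\cC(\overline D)$ be a solution in $D$ which vanishes on $\{\rho=\phi\}$. Assume that $|\phi|\leq\beta$, $|u-\rho|\leq\beta$ and $0<\e\leq\beta$. According to the setting, assume also that:
\begin{itemize}
\item[(A)] $\psi\in\cP$ and $|\phi-\psi|\leq\delta\e$ on $B_1$;
\item[(B)] $\psi=0$, and for each $(z,t)\in B_1$ the function $\rho\mapsto u(z,t,\rho)$ is within $\delta\e$ of a polynomial of degree at most $s/2$ on $(\phi(z,t),1)$.
\end{itemize}
If $F\in\cF$ satisfies
\begin{equation}\label{In}
\sup_D|u-V_{\psi,F}|\leq\e,\qquad\|E(\psi,F)\|\leq\delta\e,
\end{equation}
then there is $F'\in\cF$ such that $\|F'-F\|\leq C\e$ and
\begin{equation}\label{Out}
\sup_{D\cap Q_\theta}|u-V_{\psi,F'}|\leq\tfrac12\theta^s\e,\qquad\|E(\psi,F')\circ T_\theta\|\leq\tfrac12\delta\theta^{s-2}\e.
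\end{equation}
In setting \emph{(A)}, if $s<2n+4$, $\psi=0$ and $F=0$, then one can take $F'=0$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Step}]
Write $V=V_{\psi,F}$. On $D$ we have $|F(z,t,r)|\leq|V-u|+|u-\rho|+|\psi|$. For small $\beta$, the set $D$ contains $\{(z,t)\in B_1,\ \frac14\leq r\leq\frac12\}$. Equivalence of norms in finite dimension gives
\begin{equation}\label{Small}
\|\psi\|+\|F\|\leq C\big(\e+\sup|\phi|+\sup|u-\rho|\big)\leq C\beta.
\end{equation}

\smallskip
\noindent\emph{Step 1: linear approximation.} We claim that there is $C_0=C_0(n,s)$ with the following property. For every $\eta>0$, if $\delta$ and $\beta$ are both small enough, there is a polynomial $h_0\in\cF$ with $Lh_0=0$ and $\|h_0\|\leq C_0$, divisible by $r^{n+2}$ in setting (A), such that
\begin{equation}\label{Claim}
\Big|\frac{u-V}{\e}-h_0(z,t,r)\Big|\leq C_0\theta^{s'}+\eta\quad\text{on }D\cap Q_\theta,\quad\text{for all }0<\theta\leq\tfrac14.
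\end{equation}

It suffices to consider a sequence of data with $\delta_\nu,\beta_\nu\to0$ and to prove \eqref{Claim} along a subsequence, with a universal $C_0$. By \eqref{Small}, $V_\nu\to\rho$ in $\cC^2(\overline{Q_1})$, and smoothly on compact subsets of $Q_1^+$. By Lemma \ref{Int}, a subsequence of $h_\nu=(u_\nu-V_\nu)/\e_\nu$ converges smoothly on compact subsets of $Q_1^+$ to a function $h$ with $|h|\leq1$. Dividing $J(V_\nu+\e_\nu h_\nu)-J(V_\nu)=O(\delta_\nu\e_\nu)$ by $\e_\nu$ gives $Lh=0$. It remains to control $h_\nu$ near the boundary.

\emph{Setting} (A). Choose a smooth $\chi\geq0$ which vanishes on $Q_{1/2}$ and equals $1$ on $\partial Q_1$. Since $L\rho=-(n+1)$, there is $M=M(n)>0$ with $L(M\rho+\chi)\leq-1$ on $\overline{Q_1}$. Put
\[
W_\nu=M(\rho+\beta_\nu)+\chi+2\delta_\nu.
\]
For large $\nu$, the function $V_\nu$ vanishes for $r=0$ and satisfies $0<\partial_rV_\nu\leq2$. So $|V_\nu|\leq2\delta_\nu\e_\nu$ on $\{\rho=\phi_\nu\}$, and $V_\nu\geq-2\delta_\nu\e_\nu$ on $\overline{D_\nu}$. It follows that $|h_\nu|\leq W_\nu$ on $\partial D_\nu$, and that $V_\nu+\e_\nu W_\nu$ is nonnegative and admissible on $\overline{D_\nu}$. Moreover, uniformly on $\overline{Q_1}$,
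\[
J(V_\nu\pm\e_\nu W_\nu)=1\pm\e_\nu\big(-LW_\nu+o(1)\big).
\]
Lemma \ref{Comp} gives $|h_\nu|\leq W_\nu$ in $D_\nu$. In particular,
\begin{equation}\label{Barrier}
|h_\nu|\leq M\rho+o(1)\quad\text{on }D_\nu\cap Q_{1/2}.
\end{equation}
Thus $|h|\leq M\rho$ on $Q_{1/2}^+$, and Proposition \ref{Lin} provides $h_0$. By \eqref{Barrier}, inequality \eqref{Claim} holds for large $\nu$ in a thin layer $\{\rho\leq c\eta\}$, where both $h_\nu$ and $h_0$ are small. Outside this layer it follows from the uniform convergence of $h_\nu$ to $h$ and of $\psi_\nu$ to $0$.

\emph{Setting} (B). Let $I$ denote Lagrange interpolation in the variable $\rho$ at $\lfloor s/2\rfloor+1$ fixed nodes in $[\frac14,\frac12]$. Since $V_\nu$ has degree at most $s/2$ in $\rho$, the hypothesis gives $|h_\nu-Ih_\nu|\leq C\delta_\nu$ on $D_\nu$. The nodes lie in the interior, so $Ih_\nu\to Ih$ uniformly on $Q_{1/2}$. Hence
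\[
\sup_{D_\nu\cap Q_{1/2}}|h_\nu-Ih|\to0,\qquad h=Ih\ \text{ on }Q_{1/2}^+.
\]
Interior estimates for $Lh=0$ at the nodes bound every derivative of $Ih$ on $Q_{1/2}$ by a universal constant. Let $h_0$ be the part of weight at most $s$ of the Taylor series of $Ih$ at $0$. Then $Lh_0=0$ by homogeneity, and \eqref{Claim} follows from Taylor's theorem.

\smallskip
\noindent\emph{Step 2: correction.} Write $E(\psi,F)=E'+E''$, where $E'$ has weights at most $s-2$ and $E''$ has weights at least $s'-2$. By Proposition \ref{Alg} there is $G\in\cF$ with $LG=E'$ and $\|G\|\leq C\|E'\|\leq C\delta\e$. Put
\[
F'=F+\e h_0+G.
\]
By Proposition \ref{Alg} and \eqref{Small}, $\|E(\psi,F')-E''\|\leq C\beta\e$. With \eqref{Claim} and \eqref{Scale} we obtain
\begin{align*}
\sup_{D\cap Q_\theta}|u-V_{\psi,F'}|&\leq C_0\theta^{s'}\e+(\eta+C\delta)\e,\\
\|E(\psi,F')\circ T_\theta\|&\leq C\theta^{s'-2}(1+|\log\theta|)^N\delta\e+C_\theta\beta\e.
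\end{align*}
Since $s'>s$, we can fix $\theta$ so that the first term on each line is at most half of the bound in \eqref{Out}. We then choose $\eta$, $\delta$ and $\beta$ small, in this order, and get \eqref{Out}.

In the situation of the last assertion, $E'=0$, so $G=0$. Also $h_0=0$, because $r^{n+2}$ has weight $2n+4>s$.
\end{proof}

\begin{prop}\label{Iter}
In setting \emph{(A)} assume $(\Gamma_s)$, and in setting \emph{(B)} assume $v\in\Lambda^{s/2}$ near $q$. Let $\lambda_0$ be small and $\lambda_l=\theta^l\lambda_0$. Put $u_l=S_{\lambda_l}v_p$. Put $\psi_l=S_{\lambda_l}\psi_{p,\lambda_l}$ in setting \emph{(A)} and $\psi_l=0$ in setting \emph{(B)}. Then there are $F_l\in\cF$ such that $\|\psi_l\|+\|F_l\|\to0$ and
\begin{gather}
\sup_{D_{p,\lambda_l}}|u_l-V_{\psi_l,F_l}|+\|E(\psi_l,F_l)\|\leq C\lambda_l^{s-2},\label{It1}\\
\|\psi_{l+1}-S_\theta\psi_l\|+\|F_{l+1}-S_\theta F_l\|\leq C\lambda_l^{s-2},\label{It2}\\
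\|(\psi_l)_{[\kappa]}\|+\|(F_l)_{[\kappa]}\|\leq C\lambda_l^{\kappa-2}(1+l)^{N+1}\qquad(0\leq\kappa\leq s).\label{It3}
\end{gather}
\end{prop}

\begin{proof}[Proof of Proposition \ref{Iter}]
In setting (A), $|S_{\lambda_l}\phi_p-\psi_l|\leq C\lambda_l^{s-2}$ on $B_1$. This also gives the bound for $\psi_{l+1}-S_\theta\psi_l$ in \eqref{It2}. In setting (B), $\Phi_p$ is affine on each line $(z,t)=\text{const}$. By Whitney's inequality, $u_l(z,t,\cdot)$ is within $C\lambda_l^{s-2}$ of a polynomial of degree at most $s/2$. These constants do not depend on $\lambda_0$.

Put $\e_l=\beta\theta^{l(s-2)}$. The ratio $\lambda_l^{s-2}/\e_l=\lambda_0^{s-2}/\beta$ is as small as we wish. By Proposition \ref{Flat}, for small $\lambda_0$ the hypotheses of Proposition \ref{Step} preceding \eqref{In} hold for every $(u_l,\psi_l,\e_l)$. Moreover \eqref{In} holds for $l=0$ with $F_0=0$.

Assume that \eqref{In} holds at step $l$. Take $F'$ from Proposition \ref{Step} and set $F_{l+1}=S_\theta F'$. By \eqref{Out} and \eqref{Escale}, the pair $(S_\theta\psi_l,F_{l+1})$ satisfies \eqref{In} for $u_{l+1}$ with $\e=\frac12\e_{l+1}$. Both $V_{\psi,F}$ and $E(\psi,F)$ are Lipschitz in $\psi$ on bounded sets. So replacing $S_\theta\psi_l$ by $\psi_{l+1}$ costs at most $C\lambda_l^{s-2}\leq\frac12\delta\e_{l+1}$. Hence \eqref{In} holds at step $l+1$.

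This proves \eqref{It1} and \eqref{It2}. The convergence to $0$ follows from \eqref{Small} and Proposition \ref{Flat}. Finally,
\[
F_l=\sum_{a=1}^lS_{\lambda_l/\lambda_a}(F_a-S_\theta F_{a-1}).
\]
By \eqref{Scale} and \eqref{It2}, the part of weight $\kappa$ of the $a$-th term has norm at most $C\lambda_l^{\kappa-2}\lambda_a^{s-\kappa}(1+l)^N$. The same argument applies to $\psi_l$, with the additional term $S_{\lambda_l/\lambda_0}\psi_0$. This proves \eqref{It3}.
\end{proof}

\subsection{Proof of Theorem \ref{Main}, Corollary \ref{Sharp} and Theorem \ref{Curv}}

\begin{proof}[Proof of Theorem \ref{Main}]
The $\cC^1$ regularity is in Proposition \ref{C1}. Below, $l$ is large.

\smallskip
\noindent\emph{The conditions are sufficient.} Apply Proposition \ref{Iter} in setting (A). We have
\begin{equation}\label{NoLog}
\|(F_l)_{\log}\|\leq C\lambda_l^{s-2}.
\end{equation}
Indeed, if $s<2n+4$ then $\cF$ contains no logarithmic term. If $s\geq2n+4$, then $(O_s)$ and \eqref{Oscale} give $\sup_{B_1}|\cO_{\psi_l}|\leq C\lambda_l^{s-2}$, and Proposition \ref{Logs} applies.

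Let $P_l$ be the polynomial $V_{\psi_l,F_l-(F_l)_{\log}}$, and let $K=\{z=0,\ t=0,\ \theta^2/2\leq\rho\leq1/2\}$. By Lemma \ref{Int}, \eqref{It1} and \eqref{NoLog}, each derivative of $u_l-P_l$ is $O(\lambda_l^{s-2})$ at the points of $K$. Write
\[
v_p=S_{1/\lambda_l}(u_l-P_l)+S_{1/\lambda_l}P_l.
\]
The derivatives of order at most $m$ of the first term are $O(\lambda_l^{s-2m})$ on $T_{\lambda_l}K$. By \eqref{Escale} and \eqref{It3}, the second term is a polynomial of bounded degree whose coefficients grow at most like a power of $l$. So if $2m>s$, all derivatives of $v_p$ of order at most $m$ are $O(\lambda_l^{s-2m})$ on $T_{\lambda_l}K$.

The sets $T_{\lambda_l}K$ cover an initial segment of the positive $w$-axis. Therefore $|D^mv|\leq C_md^{s/2-m}$ near $q$ for all $m>s/2$. Lemma \ref{HL} gives $v\in\Lambda^{s/2}$.

\smallskip
\noindent\emph{Condition $(\Gamma_s)$ is necessary.} Let $v\in\Lambda^{s/2}$ near $q$, and apply Proposition \ref{Iter} in setting (B). For $\kappa\leq2$, the map $S_\theta$ multiplies polynomials of weight $\kappa$ by $\theta^{\kappa-2}\geq1$. So \eqref{It2} gives
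\[
\|(F_l)_{[\kappa]}\|\leq\|(F_{l+1})_{[\kappa]}\|+C\lambda_l^{s-2}.
\]
Since $F_l\to0$, summation yields $\|(F_l)_{[\kappa]}\|\leq C\lambda_l^{s-2}$. Let $\hat F_l$ be the part of $F_l$ of weight at least $3$. As $u_l$ vanishes on the boundary, \eqref{It1} shows that
\begin{equation}\label{Zero}
|\rho+\hat F_l|\leq C\lambda_l^{s-2}\quad\text{on the graph of }S_{\lambda_l}\phi_p\text{ over }B_1.
\end{equation}

Put $\mu=\lambda_l(1+l)^{N+1}$ and $H=S_{1/\mu}\hat F_l$. By \eqref{It3}, $\|H\|\leq C$, and $H$ has only weights at least $3$. By the implicit function theorem, $\{\rho+H=0\}$ is a graph $\rho=\omega(z,t)$ in a fixed neighborhood of $0$. All derivatives of $\omega$ are bounded independently of $l$ and $p$, and $\omega=O(\mu^3)$ on $B_\mu$.

The function $\rho+\hat F_l=S_\mu(\rho+H)$ vanishes on the graph of $S_\mu\omega$, and its $\rho$-derivative is at least $\frac12$ on $Q_1$. By \eqref{Zero}, $|S_{\lambda_l}\phi_p-S_\mu\omega|\leq C\lambda_l^{s-2}$ on $B_1$. By Taylor's theorem, $S_\mu\omega$ is within $C\mu^{s'-2}\leq C\lambda_l^{s-2}$ of an element of $\cP$ on $B_1$. This is $(\Gamma_s)$ for $\lambda=\lambda_l$. The same polynomial serves for $\lambda_{l+1}<\lambda\leq\lambda_l$.

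\smallskip
\noindent\emph{Condition $(O_s)$ is necessary.} Take any polynomials $\psi_{p,\lambda}$ as in $(\Gamma_s)$, and apply Proposition \ref{Iter} in setting (A). By Whitney's inequality and \eqref{It1}, for each $(z,t)\in B_1$ the function $r\mapsto(F_l)_{\log}(z,t,r)$ is within $C\lambda_l^{s-2}$ of a polynomial of degree at most $s/2$ on $[\frac14,\frac12]$. The functions $r^k(\log r)^j$ are linearly independent on this interval, so \eqref{NoLog} holds. By Proposition \ref{Logs}, $\sup_{B_1}|\cO_{\psi_l}|\leq C\lambda_l^{s-2}$.

For $\lambda_{l+1}<\lambda\leq\lambda_l$, the polynomials $S_\lambda\psi_{p,\lambda}$ and $S_{\lambda/\lambda_l}\psi_l$ differ by $O(\lambda^{s-2})$. The Lipschitz property in Proposition \ref{Logs} and \eqref{Oscale} now give $(O_s)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Sharp}]
The case $s=2$ follows from $\cC^1\subset\Lambda^1$. Otherwise we may assume $2<s\leq2n+4$. Let $\psi_p$ be the sum of the terms of weight at most $s$ in the Taylor expansion of $\phi_p$. Then $(\Gamma_s)$ holds with $\psi_{p,\lambda}=\psi_p$. These polynomials are bounded and have only weights at least $3$. So $\cO_{\psi_p}$ is bounded on a fixed neighborhood of $0$, which is $(O_s)$ when $s=2n+4$. Theorem \ref{Main} applies.

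For optimality, recall that a strictly pseudoconvex germ of class $\cC^s$ is part of the boundary of a bounded strictly pseudoconvex domain of class $\cC^s$. Such a domain carries a potential satisfying (H) \cite{CY,MY}. So it is enough to give germs $\{\rho>\phi\}$ at $q=0$.

Let $2\leq s<2n+4$ and take
\[
\phi=\frac{|z_1|^s}{\log(1/|z_1|)}.
\]
This function is $\cC^s$, and the coordinates are adapted. Its restriction $f$ to $z_1=x>0$ satisfies
\[
f^{(m)}(x)=x^{s-m}\left(\frac{P(s)}{\log(1/x)}+\frac{P'(s)+o(1)}{\log^2(1/x)}\right),\qquad P(X)=X(X-1)\cdots(X-m+1).
\]
Since $P$ has simple roots, the mean value theorem gives $|\Delta_x^mf(x)|\geq c\,x^s/\log^2x$ for small $x$. On the other hand, $(\Gamma_\tau)$ would give $|\Delta_x^mf(x)|\leq Cx^\tau$ for $m>\tau$. So $(\Gamma_\tau)$ fails for every $\tau>s$, and $v\notin\Lambda^{\tau/2}$.

For $s\geq2n+4$ optimality is known \cite{LM,Gra2}, and an example is $\phi=\e|z_1|^{2n+4}$ with $\e>0$ small. Indeed, put
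\[
a_0=-\phi,\qquad a_k=\frac{\Delta_ba_{k-1}}{k(n+2-k)}\quad(1\leq k\leq n+1),\qquad b=-\frac{\Delta_ba_{n+1}}{n+2}.
\]
Then $b$ is a nonzero constant multiple of $\e$, and $F=\sum_{k=1}^{n+1}a_kr^k+br^{n+2}\log|r|$ satisfies $L(F-\phi)=0$. Propositions \ref{Alg} and \ref{Logs} give $\cO_\phi(0)=b+O(\e^2)\neq0$. So the Taylor polynomials violate $(O_\tau)$ for every $\tau>2n+4$. The necessity of $(O_\tau)$ was proved for every choice of polynomials, hence $v\notin\Lambda^{\tau/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Curv}]
The limit is in Proposition \ref{C1}. Put $\tau=\min(s,4)$ if $n\geq3$ and $\tau=\min(s,6)$ if $n=2$. Note that $2<\tau<2n+4$.

We use the formal normalization of S.-S. Chern and J. Moser \cite{CM}. Apart from the quadric, their normal form has no term of weight less than $4$, and none of weight less than $6$ if $n=2$. The normalizing map has the form $(z+f_1,w+f_2)$, where $f_1$ has weights at least $2$ and $f_2$ has weights at least $3$. It is found weight by weight from fixed linear systems, so its coefficients are polynomials in those of the equation.

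Apply this to the terms of weight less than $\tau$ of $\phi_p$, and truncate. We get polynomial maps $\Psi_p$ with bounded coefficients, such that $T_\lambda^{-1}\Psi_pT_\lambda\to\mathrm{id}$ as $\lambda\to0$. In the new coordinates the boundary is a graph $\rho=\tilde\phi_p$ with $|\tilde\phi_p|\leq C\lambda^\tau$ on $B_\lambda$. The solution
\[
\tilde v_p=|\det\Psi_p'|^{-2/(n+1)}\,v_p\circ\Psi_p
\]
defines the same metric, and still satisfies the conclusion of Proposition \ref{Flat}.

Run the induction of Proposition \ref{Iter} for $\tilde v_p$ in setting (A), with $\tau$ in place of $s$ and $\psi_l=0$. By the last assertion of Proposition \ref{Step}, all the $F_l$ vanish. Hence $|S_\lambda\tilde v_p-\rho|\leq C\lambda^{\tau-2}$ on $Q_1\cap\{\rho>S_\lambda\tilde\phi_p\}$. By Lemma \ref{Int}, the same bound holds in $\cC^4$ on a fixed neighborhood of $(0,\frac14)$. For small $\lambda$ this neighborhood contains $T_\lambda^{-1}\Psi_p^{-1}(0,\lambda^2/4)$. Therefore $\Theta\leq C\lambda^{\tau-2}\leq Cd^{\tau/2-1}$ at $\Phi_p(0,\lambda^2/4)$.
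\end{proof}

\section{Proof of Theorem \ref{Exp}}

When $s$ is not an integer, the approximations at the different scales converge to a single one.

\begin{lem}\label{Point}
Let $\partial\Omega$ be of class $\cC^s$ near $q$, with $s>2$ not an integer. There are $F_p\in r\cA$ of weight at most $s$, with $\|F_p\|\leq C$, such that for small $\lambda$
\[
\big|v_p-(\rho-\phi_p)-F_p(z,t,\rho-\phi_p)\big|\leq C\lambda^s\quad\text{on }Q_\lambda\cap\{\rho>\phi_p\}.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{Point}]
Apply Proposition \ref{Iter} in setting (A), taking for $\psi_{p,\lambda}$ the weighted Taylor polynomial $\psi_p$. Put $F_p=\lim_aS_{1/\lambda_a}F_a$. All weights in $\cF$ are at most $\lfloor s\rfloor<s$. So \eqref{Scale} and \eqref{It2} show that the limit exists and that
\[
\|S_{\lambda_l}F_p-F_l\|\leq C\sum_{a>l}\lambda_a^{s-2}\Big(\frac{\lambda_l}{\lambda_a}\Big)^{\lfloor s\rfloor-2}(1+a-l)^N\leq C\lambda_l^{s-2}.
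\]
The case $l=0$ bounds $F_p$. By \eqref{It1}, $|v_p-V_{\psi_p,F_p}|\leq C\lambda^s$ on $Q_\lambda\cap\{\rho>\phi_p\}$. Finally, $F_p$ is Lipschitz in $r$, and $|\phi_p-\psi_p|\leq C\lambda^s$ on $B_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Exp}]
Let $p$ have coordinates $(x_0,0)$, and put $\mu=|x-x_0|+y$. The point $(x,y)$ lies in $\Phi_p(Q_{C\sqrt\mu})$. Both $\rho-\phi_p$ and $y$ are defining functions of class $\cC^s$. Hence $\rho-\phi_p=e^{f_p}y$, with $f_p$ bounded in $\cC^{s-1}$. By Lemma \ref{Point},
\[
v=\sum_{k\geq1+(n+1)j}G_{p,kj}(x,y)\,y^k(\log y)^j+O(\mu^{s/2}),
\]
where the sum is finite and the $G_{p,kj}$ are bounded in $\cC^{s-1}$.

Expand the $G_{p,kj}$ at $(x_0,0)$. The Taylor remainders contribute $O(\mu^{s/2})$ because $s-1>s/2$. So do the terms of total degree greater than $s/2$. As $s/2$ is not an integer, we obtain
\begin{equation}\label{Two}
v(x,y)=\sum_{k,j}\pi_{x_0,kj}(x)\,y^k(\log y)^j+O\big((|x-x_0|+y)^{s/2}\big).
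\end{equation}
Here $(k,j)$ runs over the indices of the statement, and $\pi_{x_0,kj}$ is a polynomial of degree less than $s/2-k$ with bounded coefficients. Put $a_{kj}(x)=\pi_{x,kj}(x)$. Taking $x_0=x$ in \eqref{Two} gives the expansion.

Next, subtract this expansion from \eqref{Two}, and take $y=|x-x_0|\xi$ with $1\leq\xi\leq2$. The linear independence of the functions $\xi^k(\log\xi)^j$ gives, for some $N$,
\[
|a_{kj}(x)-\pi_{x_0,kj}(x)|\leq C|x-x_0|^{s/2-k}\big(1+\big|\log|x-x_0|\big|\big)^N.
\]
For $\lfloor s/2\rfloor<\sigma<s/2$, the right side is $O(|x-x_0|^{\sigma-k})$. A function which has, uniformly at every point, a polynomial approximation of noninteger order $\sigma-k$ belongs to $\cC^{\sigma-k}$ \cite{Cam}. This gives the regularity of $a_{kj}$.

Suppose finally that the coordinates are $\cC^\infty$. The result applies for every noninteger $s>2$ at every boundary point near $q$. The coefficients are uniquely determined by $v$, so they are smooth. Let $R_s=O(y^{s/2})$ be the remainder. By Proposition \ref{C1}, $|D^{2m}R_s|\leq Cy^{-2m}$. Interpolation on balls of radius $y/2$ gives $|D^mR_s|\leq Cy^{s/4-m}$. Since $s$ is arbitrarily large, the expansion can be differentiated term by term.
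\end{proof}

\end{document}
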